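# Measuring Fermionic Negativity in a Single Setting: Parity Heralds, Optimal Cost, and Spin Structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $n$th Rényi negativity of a fermionic state can be measured with beam splitters and particle counting. The existing protocol sums over spin structures, and its sampling cost grows as $2^n$. We remove this factor by recording one bit per copy, the fermion parity of the environment. A single Fourier interferometer then gives the $n$th partial-transpose moment to accuracy $\epsilon$ from $O(n/\epsilon^2)$ copies, which is optimal among all quantum measurements. The method extends to every replica-permutation invariant of a bipartite state, and one data set yields exponentially many spin structures. We also prove that the extra bit is needed. Without it, any adaptive free-fermion measurement requires $\Omega(2^n/(n\epsilon^2))$ copies for large regions and small $\epsilon$.

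## I. Introduction and main results

The entanglement of a many-body state can be measured by interfering copies of it and counting particles [1,2]. For fermions, exchanging copies produces minus signs. Pichler *et al.* [3] accounted for them in the second Rényi entropy. Cornfeld, Sela, and Goldstein (CSG) [4] treated all Rényi entropies and negativities.

The CSG negativity protocol has an overhead that is exponential in the Rényi index. Bosonic interferometers have no such overhead [5,6]. Neither do qubit circuits, which may use controlled swaps [7] or parity-controlled gates [8], but for fermions these gates require interactions. To our knowledge, Ref. [4] remains the best replica protocol for fermionic negativity that uses only beam splitters and counting. In this paper we replace it by an optimal one.

### A. Entanglement Negativity

Divide a lattice into $A=A_1\cup A_2$ and an environment $B$. As in the main setting of Ref. [4], the total particle number is fixed. In fact, we only need its parity to be fixed and known. The state may be mixed and interacting.

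The reduced state $\rho$ of $A$ is then *even*: it commutes with the fermion parity of $A$. Let $x$ and $y$ be occupation patterns of $A_1$ and $A_2$, with the creation operators of $A_1$ written first. Define

$$
\langle x,y|\rho^{T}|x',y'\rangle=\langle x,y'|\rho|x',y\rangle,\qquad p_n=\mathrm{Tr}(\rho^T)^n. \tag{1}
$$

The Rényi negativity is $\log p_n$. These moments are used to estimate the logarithmic negativity [9] and to certify entanglement, for example through $p_3<p_2^2$ [10].

Write $\rho^T=X+Y$, where $X$ commutes and $Y$ anticommutes with the parity of $A_2$, and put $\rho^\pm=X\pm iY$. Up to a change of basis on $A_2$, these are the operators of Refs. [4,11]. Then

$$
p_n=\sum_{\sigma\in\{\pm\}^n}\Big[\prod_k\frac{1-i\sigma_k}{2}\Big]\mathrm{Tr}(\rho^{\sigma_n}\cdots\rho^{\sigma_1}). \tag{2}
$$

Each monomial is a partition function with its own spin structure [12]. Pairing $\sigma$ with $-\sigma$ leaves $4^g$ terms with coefficients $\pm2^{-g}$, where

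$$g=\lfloor (n-1)/2\rfloor.$$

CSG measure the inequivalent terms with different interferometers. The resulting estimator has range $2^g$, and the cost is $O(n4^g/\epsilon^2)$ copies.

### B. Measurement Protocol

Let $\eta=1/2$ if $4$ divides $n$, and $\eta=0$ otherwise.

(i) Prepare $n$ copies of the system.

(ii) On every site of $A$, but not on $B$, apply the Fourier transform in copy space

$$
a_l^\dagger\mapsto n^{-1/2}\sum_{k=1}^n e^{2\pi i(k+\eta)l/n}a_k^\dagger. \tag{3}
$$

(iii) Count the particles $N_k^{A_1}$, $N_k^{A_2}$, $N_k^B$ in each copy. The parity of $N_k^B$ reveals the parity $s_k\in\{0,1\}$ that $A$ had in *input* copy $k$. We call this bit the herald, and write $|s|=\sum_ks_k$.

(iv) Repeat, and average $f(s)\cos\theta$, where

$$
\theta=\frac{2\pi}{n}\sum_{k=1}^n(k+\eta)\big(N_k^{A_1}-N_k^{A_2}\big),
$$

$$
f(s)=\begin{cases}\cos\frac{\pi|s|}{2}&n\text{ even},\\[2pt] \cos\frac{\pi|s|}{2}+\cos\frac{\pi(n-|s|)}{2}&n\text{ odd}.\end{cases} \tag{4}
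$$

Our *first main result* is the exact identity

$$
p_n=\mathbb E\,[f(s)\cos\theta],\qquad f(s)\in\{0,\pm1\}. \tag{5}
$$

By Hoeffding's inequality, $\lceil2\epsilon^{-2}\ln(2/\delta)\rceil$ shots give error at most $\epsilon$ with probability at least $1-\delta$. This saves a factor $4^g$, which is $4$ at $n=3$ and $16$ at $n=5$. The cost of $O(n/\epsilon^2)$ copies is optimal up to a constant. The interferometer is uniform on $A$, so the cut between $A_1$ and $A_2$ can be chosen after the data are taken.

Our *second main result* extends this to any pair of copy permutations on $A_1$ and $A_2$. Each such invariant has a single-setting estimator of modulus at most one.

### C. Necessity of the Herald

Call a measurement *Gaussian* if each POVM element is a nonnegative combination of projectors onto pure fermionic Gaussian states. This covers any sequence of quadratic evolutions, Gaussian ancillas, occupation measurements, and feed-forward. Indeed, each record of such a sequence has a positive Gaussian operator as its POVM element [13]. All copies may be processed jointly.

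Our *third main result* is the following.

> Fix $n\ge3$. There is $\epsilon_0(n)>0$ such that the following holds for every $\epsilon<\epsilon_0(n)$ and all $|A_1|=|A_2|=L\ge L_0(n,\epsilon)$. Suppose a Gaussian measurement on $m$ copies of $A$ alone returns $p_n$ within $\epsilon$, with probability at least $2/3$, for every even $\rho$. Then
> $$m\ge\frac{4^g}{250\,n\,\epsilon^2}. \tag{6}$$

The estimator need not be unbiased. Every even $\rho$ is the marginal of a state of fixed parity in which $B$ is a single mode. Hence one classical bit per copy changes the cost from exponential to linear in $n$.

Section II treats general permutations. Section III derives Eq. (5) and covers spin structures and noisy heralds. Section IV proves Eq. (6), using two appendices, and Sec. V gives an example.

## II. Replica Permutations

### A. Signed Shifts

Order the $2n$ *slots* $(k,\alpha)$, for copy $k$ and region $A_\alpha$, as $(1,1),(1,2),(2,1),\dots$. The Fock states are $|x_1y_1\cdots x_ny_n\rangle$. For permutations $\pi=(\pi_1,\pi_2)$, let $V_\pi$ move $x_k$ to copy $\pi_1(k)$ and $y_k$ to copy $\pi_2(k)$, without signs. Define

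$$
I_\pi=\mathrm{Tr}(V_\pi\rho^{\otimes n})=\sum_{x,y}\prod_k\langle x_k,y_k|\rho|x_{\pi_1^{-1}(k)},y_{\pi_2^{-1}(k)}\rangle. \tag{7}
$$

These quantities span the degree-$n$ invariants under arbitrary unitaries on the two Fock spaces. They include the realignment moments and the replica moments of the reflected entropy and the tripartite multi-entropy. With the cycle $c(k)=k+1$, we have $p_n=I_{(c,c^{-1})}$.

An interferometer measures a different operator. Let $W=(W_1,W_2)$ be signed permutation matrices, with permutations $\pi$ and signs $(-1)^{e_{k\alpha}}$. Let $\Gamma(W)$ fix the vacuum and send $a^\dagger_{k\alpha}\mapsto(-1)^{e_{k\alpha}}a^\dagger_{\pi_\alpha(k)\alpha}$ on every site. Diagonalizing $W_\alpha$ with beam splitters and counting particles returns an eigenvalue $\phi$ of $\Gamma(W)$, with $|\phi|=1$.

Let $z=(u,v)\in\mathbb F_2^{2n}$ collect the parities $u_k$ of $x_k$ and $v_k$ of $y_k$. Reordering creation operators gives

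$$
\Gamma(W)|x,y\rangle=(-1)^{Q(z)+e\cdot z}V_\pi|x,y\rangle,\qquad Q(z)=\sum_{\{\mu,\nu\}\text{ inverted}}z_\mu z_\nu. \tag{8}
$$

The sum runs over pairs of slots whose order is reversed by $\pi$.

The herald $s_k$ leaves $A$ in the unnormalized state obtained by projecting $\rho$ onto parity $s_k$. Write $s(z)_k=u_k+v_k$. For any weight $f$,

$$
\mathbb E[f(s)\phi]=\sum_{x,y}f(s(z))\,(-1)^{Q(z)+e\cdot z}\prod_k\langle x_k,y_k|\rho|x_{\pi_1^{-1}(k)},y_{\pi_2^{-1}(k)}\rangle. \tag{9}
$$

Because $\rho$ is even, only the subspace

$$
\mathcal C=\{z:\ u_k+v_k=u_{\pi_1^{-1}(k)}+v_{\pi_2^{-1}(k)}\text{ for all }k\}
$$

contributes.

### B. The Heralds Determine the Sign

Let $\mathcal K=\{z\in\mathcal C:s(z)=0\}$. We claim that

$$
Q(z+z')=Q(z)+Q(z')\qquad\text{for all }z\text{ and all }z'\in\mathcal K. \tag{10}
$$

Let $<$ and $<'$ be the orders of the slots before and after $\pi$. Modulo two, the cross term is

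$$
\sum_{\mu<\nu}z'_\mu z_\nu+\sum_{\mu<'\nu}z'_\mu z_\nu,
$$

since pairs that are not inverted cancel. In either order, $z'$ has equal entries on the two slots of each copy. The sum of $z'_\mu$ over the slots preceding $\nu$ is therefore $0$ if $\nu$ belongs to $A_1$, and $z'_\nu$ if it belongs to $A_2$. Both sums equal $\sum_kv'_kv_k$, which proves Eq. (10).

### C. Measurement Protocol for General Invariants

By Eq. (10), $Q$ is linear on $\mathcal K$. Choose $e$ with $e\cdot z'=Q(z')$ on $\mathcal K$. Then $Q(z)+e\cdot z$ is constant on the cosets of $\mathcal K$, so on $\mathcal C$ it depends only on $s(z)$.

Set $f(s)=(-1)^{Q(z)+e\cdot z}$ for any $z\in\mathcal C$ with $s(z)=s$. If there is no such $z$, set $f(s)=0$. Both $e$ and $f$ are found by linear algebra modulo two. Equation (9) becomes

$$I_\pi=\mathbb E[f(s)\phi],\qquad |f(s)\phi|\le1.$$

This is the second main result. The link between quadratic forms and spin structures is classical [14]. The new point is that, for a suitable $e$, the heralds determine the value of the form.

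## III. Entanglement Negativities and Spin Structures

### A. The Sign of Two Opposite Shifts

Take $\pi=(c,c^{-1})$. The inverted pairs are:

- $x_n$ with each earlier slot, and $y_1$ with each later slot, counting their mutual pair once;
- $(x_k,y_k)$ for $1<k<n$;
- $(x_k,y_{k+1})$ for $k<n$.

Adding these modulo two, with cyclic indices, gives

$$
Q(z)=(u_n+v_1)\Big(1+\sum_k(u_k+v_k)\Big)+\sum_ku_k(v_k+v_{k+1}). \tag{11}
$$

On $\mathcal C$, the bit $t=u_k+v_{k+1}$ does not depend on $k$. Define $d_k\in\{0,1\}$ by

$$d_k\equiv v_k+v_{k+1}\equiv s_k+t.$$

The number $d=\sum_kd_k$ counts the domain walls of $v$ on a ring. It is even, so $|s|\equiv nt$. The last sum in Eq. (11) is $td+\sum_kv_{k+1}d_k\equiv d/2$, because half of the walls go from $0$ to $1$. Hence $Q\equiv(n+1)t+d/2$.

Now take $\eta\in\{0,1/2\}$. Measuring $e^{i\theta}$ after Eq. (3) measures an operator $\Gamma(W_0)$. It sends $a_l^\dagger\mapsto a^\dagger_{l+1}$ on $A_1$, with a factor $(-1)^{2\eta}$ on the link $n\to1$, and acts as the inverse on $A_2$. Thus $e\cdot z=2\eta t$, and the sign in Eq. (9) is

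$$
(-1)^{(n+1+2\eta)t+d/2}. \tag{12}
$$

### B. Negativity Protocol and Its Optimality

For odd $n$ and $\eta=0$, Eq. (12) equals $(-1)^{d/2}$. Here $d$ is whichever of $|s|$ and $n-|s|$ is even.

For even $n$, $|s|$ is even and $d/2\equiv|s|/2+tn/2$. Our choice of $\eta$ cancels the coefficient of $t$ and leaves $(-1)^{|s|/2}$.

In both cases the sign is the $f(s)$ of Eq. (4). Therefore $\mathbb E[f(s)e^{i\theta}]=p_n$, and the real part gives Eq. (5).

Optimality follows as for ordinary moments [15] (see also Ref. [7]). Leave $A_2$ and $B$ empty, and put one particle on one of two sites of $A_1$, with probabilities $1-q$ and $q$. Then $p_n=(1-q)^n+q^n$, whose slope has modulus at least $n/2$ for $q\le1/(2n)$. For $\epsilon\le1/20$, the choices $q=1/(4n)$ and $q=(1+20\epsilon)/(4n)$ give moments more than $2\epsilon$ apart. Their relative entropy is $O(\epsilon^2/n)$. Any measurement on the whole system thus needs $\Omega(n/\epsilon^2)$ copies.

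### C. Spin Structures

In Eq. (7), factor $k$ is a matrix element of $Y$ if $d_k=1$, and of $X$ otherwise. Replacing $\rho^T$ by $\rho^{\sigma_k}$ multiplies it by $(i\sigma_k)^{d_k}$. Comparison with Eq. (12) gives

$$
\mathrm{Tr}(\rho^{\sigma_n}\cdots\rho^{\sigma_1})=
\begin{cases}
\mathbb E\big[e^{i\theta}\prod_k\sigma_k^{s_k+|s|}\big]&n\text{ odd},\ \eta=0,\\[3pt]
\mathbb E\big[e^{i\theta}\prod_k\sigma_k^{s_k}\big]&n\text{ even},\ (-1)^{2\eta}=-\prod_k\sigma_k.
\end{cases} \tag{13}
$$

All $2^n$ monomials follow from one setting for odd $n$, and from two for even $n$. They include the partial time-reversal moments [16]. By a union bound, $O(n/\epsilon^2)$ shots estimate all of them together.

If the particle number is fixed, one setting always suffices. The two versions of Eq. (3) differ by the input phases $\prod_le^{i\pi lN_l^A/n}$, which leave the heralded states unchanged. Then $\eta$ enters only the post-processing.

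### D. Imperfect Heralds

Suppose each recorded bit $r_k$ equals $s_k$ with probability $(1+\kappa)/2$, independently, where $\kappa$ is known. Draw uniform bits $b_k$ and measure $\Gamma(W_0)\prod_k(-1)^{b_kN_k^A}$, which is again a signed shift. Put

$$
w_k=\frac{1+i}{1+\kappa^2}\times\begin{cases}1-i\kappa(-1)^{r_k}&b_k=0,\\ \kappa(-1)^{r_k}-i&b_k=1.\end{cases} \tag{14}
$$

Averaging over $r_k$ and $b_k$ at fixed $s_k$ gives

$$\mathbb E[w_k(-1)^{b_ks_k}]=\tfrac{1+i}{2}\big[1-i(-1)^{s_k}\big]=i^{s_k}.$$

Also $f(s)=\mathrm{Re}(\zeta i^{|s|})$, with $\zeta=1$ for even $n$ and $\zeta=1+i^{-n}$ for odd $n$. Hence $\mathrm{Re}(\zeta\prod_kw_k)\,\mathrm{Re}\,\phi$ is an unbiased estimator of $p_n$.

Since $|w_k|^2=2/(1+\kappa^2)$, the cost is $O\big(n[2/(1+\kappa^2)]^n/\epsilon^2\big)$ copies. Any informative herald lowers the base of the exponential. A 5% error rate gives a base of about $1.105$ in place of $2$.

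## IV. The Cost Without a Herald

We build two ensembles with different $p_n$ that Gaussian measurements cannot distinguish. Matching moments and then applying Haar rotations is an established method; see Ref. [17]. Here the number of jointly measured copies is unrestricted, and the limitation comes from Gaussianity.

### A. Expansion in Signed Shifts

Let $\mathcal G_m$ be the group of pairs $W$ on $m$ copies, and put $Z_\rho(W)=\mathrm{Tr}[\Gamma(W)\rho^{\otimes m}]$. We use the following terms.

- The *components* of $W$ are the sets of copies connected by $\pi_1$ and $\pi_2$. The function $Z_\rho$ factorizes over them. A single copy on which $W$ is the identity is *trivial*.
- A *target* is a component of $n$ copies on which $\pi_1$ is an $n$-cycle and $\pi_2=\pi_1^{-1}$.
- A *class function* is one invariant under conjugation by the elements $(R,R)$. The function $Z_\rho$ is an example.

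The $m$-copy Fock space has dimension $D=4^{Lm}$. As $L\to\infty$,

$$
D^{-1}\mathrm{Tr}\,\Gamma(W)=\Big[\det\tfrac{1+W_1}{2}\det\tfrac{1+W_2}{2}\Big]^L\longrightarrow\delta_{W,1}. \tag{15}
$$

In particular, the $\Gamma(W)$ are linearly independent for large $L$.

Let $\Pi_s$ project onto the copy parities $s$. For a target $\pi$, put $O_\pi=\sum_s\Pi_sV_\pi\Pi_s$. By Eq. (8), $O_\pi=\sum_e\alpha(W)\Gamma(W)$, where $\alpha$ is the Fourier transform of $(-1)^Q1_{\mathcal C}$. For $\pi=(c,c^{-1})$,

$$
p_n=\sum_e\alpha(W)Z_\rho(W),\qquad \sum_e|\alpha(W)|=2^g. \tag{16}
$$

To obtain the second equality, note that the Fourier $\ell_1$ norm is unchanged by three operations: multiplication by a character, extension by zero from a subspace, and pullback by a linear surjection. By Sec. III, it therefore equals the norm for $f$. The transform of $i^{|s|}$ is $2^{-n/2}e^{i\pi(n-2|b|)/4}$. So $f$ has $2^{n-1}$ nonzero coefficients, of modulus $2^{-n/2}$ for even $n$ and $2^{(1-n)/2}$ for odd $n$.

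The operator $\Gamma(R,R)$ permutes whole copies up to a sign depending on $s$, and $O_\pi$ commutes with such signs. Conjugation by it thus permutes the $O_\pi$. By linear independence, $\alpha$ is a real class function. Since $O_\pi^\dagger=O_{\pi^{-1}}$, it is also invariant under inversion. Define $\tau=\mathrm{sgn}\,\alpha$ on targets and $\tau=0$ elsewhere.

### B. Two Hard States

With enough modes, the functions $\rho\mapsto Z_\rho(W)$ for distinct classes of $\mathcal G_n$ are linearly independent. To see this, suppose a class-invariant combination of the $\Gamma(W)$ has zero expectation in every $\rho^{\otimes n}$. By polarization, it has zero trace against every product of even operators. It is itself even on each copy, so it vanishes.

There are therefore finitely many even states $\rho_j$ with entries in $\mathbb Q(i)$, and coefficients $\nu_j\in\mathbb Q(i)$, such that $\sum_j\nu_jZ_{\rho_j}=\tau$ on $\mathcal G_n$. Since $Z_\rho(W^{-1})=\overline{Z_\rho(W)}$, the $\nu_j$ may be taken real.

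Split $\nu$ into its positive and negative parts. They give equal weight to each of the four parity sectors of $(A_1,A_2)$, because $\tau$ vanishes on one-copy elements. Add the same rational multiples of Fock states to both parts so that the four weights coincide. Then clear denominators.

We obtain two lists of equal length. Their averages of $Z_\rho(W)$ differ by $2a\tau(W)$ on $\mathcal G_n$, for some $a=a(n)>0$. Both averages vanish on nontrivial one-copy elements.

Repeat each list to a length $M$, and define

$$
\rho_{(\pm)}=\frac1M\sum_{j=1}^M\rho_{j,\pm}\otimes|j\rangle\langle j|_{A_1}\otimes|j\rangle\langle j|_{A_2}.
$$

Here the $|j\rangle$ are distinct even occupation patterns on additional modes. They force all copies in a component to share the same $j$. For a connected $W$ on $k$ copies, the value $Z^\pm(W)$ in these states is thus $M^{1-k}$ times the list average. With $\Delta=aM^{1-n}$, we get

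$$
Z^+-Z^-=2\Delta\tau\quad(k\le n),\qquad p_n(\rho_{(+)})-p_n(\rho_{(-)})=2^{g+1}\Delta. \tag{17}
$$

On connected elements, define the interpolation

$$
Z_\xi=\frac{Z^++Z^-}{2}+\xi\,\frac{Z^+-Z^-}{2\Delta}=\xi\tau+r_\xi,
$$

and extend $Z_\xi$ multiplicatively. Then $Z_{\pm\Delta}=Z^\pm$.

For a nontrivial component and $|\xi|\le1$, the remainder $r_\xi$ vanishes if $k=1$. Its modulus is at most $M^{1-k}$ if $k\le n$, and at most $M^{1-k}+M^{n-k}/a$ if $k>n$. Consequently,

$$
|r_\xi|\le\vartheta^k,\qquad \vartheta=O_n\big(M^{-1/(n+1)}\big). \tag{18}
$$

### C. Outcome Statistics

Pad each region with empty modes to size $L$. Apply independent Haar-random parity-preserving unitaries to the two regions, using the same pair for all copies. This changes neither $p_n$ nor $Z^\pm$.

The averaged $m$-copy state is the orthogonal projection of $\rho_{(\pm)}^{\otimes m}$ onto the commutant. By Schur–Weyl duality, the commutant is spanned by the $V_\pi$ times functions of $z$. By Eq. (8), it is therefore spanned by the $\Gamma(W)$. Using Eq. (15), the averaged state is

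$$D^{-1}\sum_W[Z^\pm(W)+o(1)]\,\Gamma(W)^\dagger,$$

where $L\to\infty$ at fixed $m$ and $M$.

Refining a measurement can only help. We may thus take its elements to be $Dq_x|G_x\rangle\langle G_x|$, with $G_x$ pure Gaussian and $\sum_xq_x=1$. Put

$$
\chi_x(W)=\langle G_x|\Gamma(W)^\dagger|G_x\rangle,\qquad \ell_x(\xi)=\sum_{W\in\mathcal G_m}Z_\xi(W)\chi_x(W).
$$

The outcome probabilities are $P_\pm(x)=q_x[\ell_x(\pm\Delta)+o(1)]$, uniformly in the measurement. Equation (15) also gives $\sum_xq_x\ell_x(0)=1+o(1)$.

Fix $\delta>0$. Appendix A shows that, apart from outcomes of total weight $o(1)$, the elements with $|\chi_x(W)|>\delta$ commute with each other. They generate an abelian group.

Appendix B shows that every abelian subgroup lies in an abelian subgroup $H$ with the following property. For each character $\chi$ of $H$, the sum $\ell_{H,\chi}(\xi)=\sum_{W\in H}Z_\xi(W)\chi(W)$ is positive at $\xi=0,\pm\Delta$, and

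$$
\ell_{H,\chi}(\Delta)\,\ell_{H,\chi}(-\Delta)\ge e^{-28mn\Delta^2}\ell_{H,\chi}(0)^2. \tag{19}
$$

This holds once $M$ exceeds a threshold depending only on $n$.

### D. The Lower Bound

Simultaneous diagonalization shows that $\chi_x$, restricted to $H$, is a convex combination of characters. Thus $\ell_x$ is a convex combination of the $\ell_{H,\chi}$, up to an error $O_m(\delta)$. Apply Cauchy–Schwarz and Eq. (19), then let $L\to\infty$ and $\delta\to0$. Uniformly over Gaussian measurements,

$$
\sum_x\sqrt{P_+(x)P_-(x)}\ge e^{-14mn\Delta^2}-o(1). \tag{20}
$$

For small $\epsilon$, we can choose $M$ above the threshold with $\epsilon<2^g\Delta\le1.02\,\epsilon$. By Eq. (17), a successful estimator distinguishes the two ensembles with probability at least $2/3$. Their total variation distance is then at least $1/3$, so the left side of Eq. (20) is at most $\sqrt{8/9}$.

If Eq. (6) failed, we would have

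$$28mn\Delta^2<\frac{28(1.02)^2}{250}<\ln\frac98.$$

Only finitely many $m$ violate Eq. (6), so this contradicts Eq. (20) for all sufficiently large $L$. The third main result follows.

## V. Example

Let one fermion occupy a superposition of three sites $A_1$, $A_2$, $B$, with probabilities $q_1$, $q_2$, $q_B$. Take $n=3$, for which $f=+1$ if all heralds agree and $f=-1$ otherwise.

The heralds with $|s|=0,1,2,3$ contribute $q_B^3$, $0$, $-3q_1q_2q_B$, and $q_1^3+q_2^3$ to $\mathbb E\cos\theta$. The minus sign arises when a fermion in $A_1$ and a fermion in $A_2$ trade copies. Weighting by $f$ gives

$$p_3=q_1^3+q_2^3+q_B^3+3q_1q_2q_B.$$

This agrees with Eq. (1). The matrix $\rho^T$ has eigenvalues $q_1$ and $q_2$, and a $2\times2$ block of trace $q_B$ and determinant $-q_1q_2$.

For equal probabilities, the unweighted signal is zero and the weighted signal is $2/9$. This is below $p_2^2=25/81$, so it certifies entanglement.

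## VI. Conclusions

Recording the parity of the environment replaces the sum over spin structures by a sign attached to each shot. Fermionic Rényi negativities can then be measured in one setting at the optimal cost $\Theta(n/\epsilon^2)$. Without this record, the exponential overhead cannot be avoided by any Gaussian measurement.

The protocol requires $B$ to be counted and kept out of the interferometer. All errors here are additive, so very small moments remain costly to resolve. The hard states in Eq. (6) conserve parity but not particle number, and they need large regions. A factor $O(n^2)$ remains between that bound and the cost of the CSG protocol. We have not shown that the cost in Sec. III D is optimal for $0<\kappa<1$.

## Appendix A: Noncommuting Symmetries of Gaussian States

Fix $m$, $\delta$, and noncommuting $W,W'\in\mathcal G_m$. We show that the outcomes with $|\chi_x(W)|>\delta$ and $|\chi_x(W')|>\delta$ have total weight $o(1)$, uniformly over Gaussian measurements. A union bound then covers all pairs. Below, "bounded" means bounded independently of $L$ and $x$, and $\|\cdot\|$ is the Frobenius norm.

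A pure Gaussian state has an orthogonal antisymmetric covariance matrix $J_{\mu\nu}=\frac i2\langle[\gamma_\mu,\gamma_\nu]\rangle$. The overlap formula [18] is $|\langle G|G'\rangle|^4=|\det\frac{J+J'}{2}|$. With $K=(J-J')/2$, it gives

$$
|\langle G|G'\rangle|^8=\det(1-K^TK)\le e^{-\|K\|^2}.
$$

Regard $W=W_1\oplus W_2$ as acting on the Majorana operators by $W\otimes1_{2L}$. Then $|\chi_x(W)|>\delta$ implies $\|[J,W]\|^2\le32\ln(1/\delta)$. Hence $\|[J,Y]\|$ is bounded for each fixed polynomial $Y$ in $W$, $W'$, and their transposes.

Split $W=S+T$ and $W'=S'+T'$ into symmetric and antisymmetric parts. At least one of the antisymmetric matrices

$$[S,S'],\quad[T,T'],\quad[S,[S,T']],\quad[S',[S',T]]$$

is nonzero. Otherwise $W$ and $W'$ would commute, since $[S,[S,T']]=0$ implies $[S,T']=0$ for symmetric $S$. Call the nonzero one $E=[Y,Y']$.

The matrix $[J,Y]$ anticommutes with $J$, and $Y'+JY'J=-J[J,Y']$. Therefore

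$$
\mathrm{Tr}(JE)=\mathrm{Tr}([J,Y]Y')=-\tfrac12\mathrm{Tr}\big([J,Y]\,J\,[J,Y']\big),
$$

which is bounded.

Consider the observable $\hat E=\frac i4\sum_{\mu\nu}E_{\mu\nu}\gamma_\mu\gamma_\nu$. By Wick's theorem, it has mean $-\frac14\mathrm{Tr}(JE)$ and variance $\frac1{16}\|[J,E]\|^2$ in $G_x$. Both are bounded. By Markov's inequality, there is a constant $C$ such that the projector $\Pi$ onto $|\hat E|\le C$ satisfies $\langle G_x|\Pi|G_x\rangle\ge3/4$ for all the outcomes in question.

Completeness of the measurement bounds their total weight by $\frac43D^{-1}\mathrm{Tr}\,\Pi$. In the maximally mixed state, $\hat E$ is a sum of $L$ independent, identically distributed, nonconstant variables. The central limit theorem gives $D^{-1}\mathrm{Tr}\,\Pi\to0$.

## Appendix B: Abelian Groups of Signed Shifts

We prove Eq. (19) by a polymer expansion of the standard type [19].

### 1. Orbits and Polymers

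An abelian subgroup of $\mathcal G_m$ partitions the slots of each region into orbits $O$. Let $H_O$ be its restriction to $O$, and put $H=\prod_OH_O$. This is an abelian group containing the original one.

Each $H_O$ is abelian and transitive. An element that fixes one slot therefore fixes all of them, and must equal $\pm1$. It follows that each permutation occurs at most twice and $|H_O|\le2|O|$. Moreover, all cycles of a given element have the same length.

For $W\in H$, call $O$ *active* if $W|_O\ne1$. Link two active orbits if they share a copy. A linked cluster, together with its group elements, is a *polymer* $\gamma$. Let $|\gamma|$ be the number of copies that it covers. Elements of $H$ correspond bijectively to families of polymers covering disjoint sets of copies.

Give each nontrivial component the weight $\xi\tau+\lambda r_\xi$, with an auxiliary parameter $\lambda$. Let $w(\gamma)$ be $\chi(\gamma)$ times the product of these weights. The partition function $\Xi(\xi,\lambda)$ of disjoint polymers satisfies $\Xi(\xi,1)=\ell_{H,\chi}(\xi)$.

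### 2. Convergence

To count polymers, choose the elements of the nontrivial groups $H_O$ independently. Take the identity with probability $1/2$, and a uniform nonidentity element otherwise. A nonidentity element with $r$ cycles of length $j$ has probability at least $1/(4jr)\ge(4j)^{-r}$.

A given $\gamma$ occurs as a cluster when its orbits take the prescribed values and all other orbits meeting its copies are inactive. Charge $(4j)^{-1}\ge4^{-j}$ to each active cycle. Charge $1/2$ to one slot, within $\gamma$, of each of those inactive orbits. Targets contain no inactive slots.

The probability of $\gamma$ is thus at least a product over its components. The factor is $(4n)^{-2}$ for a target and $16^{-k}$ for any other component of size $k$. Distinct polymers through a fixed copy are mutually exclusive, so these products sum to at most one.

Now take $|\xi|\le\xi_0=1/(32en^3)$ and $|\lambda|\le\vartheta^{-1/2}$. For large $M$, Eq. (18) shows that the modulus of each component weight, multiplied by $e^{k/n}$, is at most $1/n$ times its factor above. Hence, for every copy $i$,

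$$
\sum_{\gamma\ni i}|w(\gamma)|e^{|\gamma|/n}\le\frac1n. \tag{B1}
$$

Let $\Xi_S$ include only the polymers within a set $S$ of copies. For $i\in S$,

$$
\Xi_S=\Xi_{S\setminus i}+\sum_{i\in\gamma\subseteq S}w(\gamma)\,\Xi_{S\setminus\gamma}.
$$

We claim that $|\Xi_S/\Xi_{S\setminus i}-1|\le1-e^{-1/n}$. By induction on $|S|$, we have $|\Xi_{S\setminus\gamma}/\Xi_{S\setminus i}|\le e^{(|\gamma|-1)/n}$. Equation (B1) then bounds the deviation by $e^{-1/n}/n\le1-e^{-1/n}$, as claimed.

Thus $h=\log\Xi$ is analytic in this domain, and $|h|\le m/n$. For real parameters, pairing $W$ with $W^{-1}$ shows that each $\Xi_S$ is real. It is positive by the ratio bound.

### 3. The Second Difference

Schwarz's lemma gives $|h(\xi,1)-h(\xi,0)|\le2m\vartheta^{1/2}/n$. Cauchy's estimates in $\xi$ then yield

$$
h(\Delta,1)+h(-\Delta,1)-2h(0,1)=\Delta^2\big[\partial_\xi^2h(0,0)+m\,O_n(\vartheta^{1/2}+\Delta^2)\big]. \tag{B2}
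$$

At $\lambda=0$, only targets contribute. Write $\Xi=1+C_1\xi+C_2\xi^2+\cdots$, where $C_r$ sums over elements with exactly $r$ nontrivial components, all of them targets. Then $\partial_\xi^2h(0,0)=2C_2-C_1^2$.

The support of an element contributing to $C_1$ is an orbit in both regions. There are at most $m/n$ such supports, and they are disjoint. Each carries at most $4n$ elements: there are $2n$ choices on $A_1$, and then two on $A_2$. Products of elements with disjoint supports cancel between $2C_2$ and $C_1^2$. The rest of $C_1^2$ has modulus at most $16mn$.

In each remaining term of $C_2$, the two targets together form one orbit of size $2n$ in at least one region. There are at most $m/n$ such orbits, each with at most $4n$ elements. The permutation in the other region is then fixed, and at most four elements realize it. This leaves at most $16m$ terms.

Therefore $|2C_2-C_1^2|\le16mn+32m\le27mn$ for $n\ge3$. For large $M$, the error term in the bracket of Eq. (B2) is at most $mn$, uniformly in $m$, $H$, and $\chi$. This proves Eq. (19).
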